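\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\HH{\mathbb H}
\newcommand\XX{\mathbb X}
\newcommand\dd{\,\mathrm d}
\newcommand\e{\mathrm e}
\newcommand\eps{\varepsilon}
\newcommand\ga{\gamma}
\newcommand\ka{\kappa}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\mc{\mathcal}
\newcommand\mf{\mathfrak}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

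\title[Rigidity of Random Schr\"odinger Operators via the Variational Principle]
{Spectral rigidity of random Schr\"odinger operators via the variational principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of number rigidity for the spectrum of one-dimensional operators
$-\frac12\Delta+V+\xi$ with stationary Gaussian noise $\xi$, in the setting of
Gaudreau Lamarre, Ghosal and Liao \cite{GGL}. The proof uses the variational principle,
a Sobolev inequality, and a rotation of two independent copies of the noise.
It gives rigidity on every bounded interval, for every superquadratic $V$, and, when the covariance
is compactly supported, for every $V$ that grows at least linearly.

This contains the main theorem of \cite{GGL}, except for its assertion that certain
sublinear growth rates also suffice for compactly supported covariances.
We show by a counterexample that this assertion is false.
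\end{abstract}

\maketitle

\section{Introduction}

Consider the random Schr\"odinger operator (RSO)
\begin{equation}\label{eq:RSO}
\hat{\mc H}_I:=-\tfrac12\Delta+V+\xi
\end{equation}
on an open interval $I\subset\R$, with fixed boundary conditions. Here $V$ is deterministic,
and $\xi$ is a centered stationary Gaussian noise whose covariance $\ga$ may be a distribution.
We ask when the eigenvalues of \eqref{eq:RSO} outside a bounded set determine how many
eigenvalues lie inside it.

\subsection{Random Schr\"odinger Operators and Number Rigidity}

Ghosh and Peres \cite{GP} named this property \emph{number rigidity}; see also \cite{HS}.
Their way of proving it is to find test functions $\varphi_n\to1$ whose sums over the point
process are asymptotically deterministic. Bufetov \cite{Buf} did this for the Airy-$2$ process,
which is, up to scaling, the spectrum of an RSO with linear potential and white noise \cite{RRV}.

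The first result for general RSOs is that of Gaudreau Lamarre, Ghosal and Liao
\cite[Theorem 2.23]{GGL}. They write the variance of $\mathrm{Tr}[\e^{-t\hat{\mc H}_I}]$ as an
integral over pairs of Brownian bridges, using the Feynman-Kac formula of \cite{GL}, and
estimate it through self-intersection and boundary local times. On unbounded domains,
their growth condition on $V$ depends on a local time exponent $\mf d$.

\subsection{Outline of Results and Method of Proof}

The following summarizes Theorems \ref{thm:main} and \ref{thm:counter}.

\begin{theorem}[Informal Statement]
Under the standing assumptions of \cite{GGL}, the spectrum of $\hat{\mc H}_I$ is number rigid
if $I$ is bounded, if $V(x)/x^2\to\infty$, or if $\ga$ is compactly supported and
$\liminf V(x)/|x|>0$. In the last condition, $|x|$ cannot be replaced by any smaller power,
even for bounded $\ga$.
\end{theorem}

\begin{remark}
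The statement of \cite[Theorem 2.23]{GGL} needs a correction: its clause on compactly supported
covariances is false for every $\mf d\in(3/2,2]$. We prove all the rest of that theorem
(Corollary \ref{cor:GGL}), with no further assumption on the noise, the potential or the boundary conditions.
\end{remark}

The proof of rigidity has three steps.

\noindent{\bf (i)} We use the Riesz mean $F_E=\sum_k(1-\La_k/E)_+$ of the eigenvalues $\La_k$.
By the variational principle, $F_E$ is a convex function of the noise with subgradient
$-\rho_E/E$, where $\rho_E$ is the sum of the squared eigenfunctions with eigenvalue below $E$.

\noindent{\bf (ii)} The Sobolev inequality gives $\rho_E\le C\sqrt E$, and Markov's inequality
puts half of the mass of $\rho_E$ in the set $\{V\le16E\}$. The subgradient is therefore small
when $V$ grows quickly.

\noindent{\bf (iii)} A convex function of a Gaussian process with a small subgradient is nearly constant.

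\subsection{Comparison with Previous Results and Future Work}

Our proof needs no semigroup, local time, large deviation estimate or Weyl law, and no moment of
any spectral quantity. All domains and boundary conditions are treated at once.

The semigroup method was later applied to operators on graphs \cite{GGL2} and to the stochastic
Airy operator \cite{GGLL}. The main theorem of \cite{GGLL} is also a case of Theorem \ref{thm:main}.
The closest work that avoids semigroups is that of Djellouli \cite{Dj}, which builds on \cite{DG}
and already uses the test functions $(1-\la/E)_+$. It proves rigidity when
$\sum_{k\le n}|\La_k-r_k|=o(r_n)$, where the $r_k$ are the unperturbed eigenvalues.
That criterion allows heavy tails, and it is applied in \cite{Dj} to function-valued noise, on bounded
intervals or with superquadratic potentials. It takes no account of cancellation in the noise,
which is what lets us reach linear potentials.

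Our tools are classical. Step (i) is Ky Fan's principle \cite{Fan}, and step (iii) is a localized
form of the Maurey-Pisier argument \cite{Pis}. Concentration of traces through convexity and
gradient bounds is familiar from random matrix theory \cite{GZ}. For exactly linear growth we average
over scales, as in \cite{GGLL,HS}. The counterexample uses the Darboux transformation \cite{Dei}.
Transport of Gaussian measures by the associated Miura map $w\mapsto w^2\pm w'$ appears, for white
noise on the circle, in \cite{CM,QV}.

Our counterexample is on the full line. We do not decide whether one exists on the half-line.

\subsection*{Organization of Paper}
Section \ref{sec:setup} gives the definitions and statements. Sections \ref{sec:density}
and \ref{sec:fluct} prove rigidity. Section \ref{sec:counter}, on which they do not depend,
constructs the counterexample. Appendix \ref{app} proves the standard form bound by which
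$\hat{\mc H}_I$ is defined.

\section{Setup and Main Results}\label{sec:setup}

The three assumptions below are those of \cite{GGL}, and they are in force throughout.
All functions are real. The letter $C$ denotes deterministic constants that depend only on the model.

\subsection{Number Rigidity}

For a point process $\La$ on $\R$, write $\La(\varphi):=\sum_{\la\in\La}\varphi(\la)$ and
$\La(A):=\La(\mathbf 1_A)$.

\begin{definition}[\cite{GP}]
The process $\La$ is {\bf number rigid} if, for each bounded Borel set $A$, the count $\La(A)$
almost surely equals a measurable function of the restriction of $\La$ to $\R\setminus A$.
\end{definition}

\subsection{Noise}

\begin{assumption}\label{ass:noise}
The covariance $\ga$ is an even function or distribution for which
$\langle f,g\rangle_\ga:=\iint f(x)\ga(x-y)g(y)\dd x\dd y$ is a semi-inner-product on compactly
supported c\`adl\`ag functions. For some $q_1,\dots,q_r\in[1,2]$, its seminorm satisfies
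\[\|f\|_\ga^2\le C\big(\|f\|_{q_1}^2+\dots+\|f\|_{q_r}^2\big).\]
\end{assumption}

The noise is the derivative of a continuous centered Gaussian process $\Xi$ with stationary increments
and $\Xi(0)=0$, whose integrals $\xi(f)=\int f\dd\Xi$ have covariance $\langle\cdot,\cdot\rangle_\ga$.

\subsection{Operator and Eigenvalue Point Process}

\begin{assumption}\label{ass:domain}
The domain $I$ is $\R$ ({\bf Case 1}), $(0,\infty)$ ({\bf Case 2}), or $(0,b)$ ({\bf Case 3}).
Each finite endpoint $c$ carries either a Dirichlet condition or a Robin condition with
parameter $\alpha_c\in\R$.
\end{assumption}

\begin{assumption}\label{ass:V}
The potential $V\in L^1_{\mathrm{loc}}(\bar I)$ is bounded below. In {\bf Cases 1 \& 2},
$V(x)/\log|x|\to\infty$ as $|x|\to\infty$.
\end{assumption}

Adding a constant to $V$ only translates the spectrum, so we take $V\ge0$.
Let $H^1_V$ be the space of $f\in H^1(I)$ with $\int Vf^2<\infty$, and let $D$ consist
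of its elements that vanish at the Dirichlet endpoints.

We will vary the noise, so we define the operator path by path. Let $\mc J$ be the partition
of $I$ into unit intervals with integer endpoints in {\bf Cases 1 \& 2}, and let $\mc J:=\{I\}$
in {\bf Case 3}. Let $\Omega$ be the vector space of continuous paths $\om$ on $\bar I$ for which the seminorm
\[[\om]:=\sup_{J\in\mc J}\frac{\osc_J\om}{\sqrt{\log(2+\dist(0,J))}}\]
is finite, where $\osc_J\om:=\sup_J\om-\inf_J\om$.
For $\om\in\Omega$, $g\in\mc G:=\mathrm{span}\{f^2:f\in H^1_V\}$ and $f\in H^1_V$, put
\[\xi_\om(g):=\sum_{J\in\mc J}\int_Jg\dd\om,\qquad
Q_\om(f):=\tfrac12\|f'\|_2^2+\int_IVf^2-\sum_{c\text{ Robin}}\tfrac{\alpha_c}2f(c)^2+\xi_\om(f^2),\]
with Riemann-Stieltjes integrals over each $J$.

\begin{proposition}\label{prop:form}
Almost surely $\Xi\in\Omega$. The series defining $\xi_\om(g)$ converges absolutely.
For each $R>0$ there is $M_R\ge1$ such that, for $[\om]\le R$ and $f\in H^1_V$,
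\begin{equation}\label{eq:form}
\Big|Q_\om(f)-\tfrac12\|f'\|_2^2-\int_IVf^2\Big|\le\tfrac14\Big(\|f'\|_2^2+\int_IVf^2\Big)+M_R\|f\|_2^2.
\end{equation}
\end{proposition}

This is the usual estimate behind the construction of the operator \cite{GL,RRV}; see Appendix
\ref{app} for a proof. It shows that $Q_\om$ is closed and bounded below on $D$, which embeds compactly
in $L^2(I)$. The associated operator thus has eigenvalues $\La^\om_1\le\La^\om_2\le\cdots\to\infty$
and orthonormal eigenfunctions $\Psi^\om_k$. As usual, its eigenvalues and spectral projections
are measurable in $\om$. Taking $\om=\Xi$ gives the operator $\hat{\mc H}_I$ of \cite{GL,GGL}
and its eigenvalue point process $\La$.

\subsection{Main Result}

Let $\ell(E)$ be the Lebesgue measure of $\{x\in I:V(x)\le E\}$.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{ass:noise}--\ref{ass:V}, suppose that, as $E\to\infty$, either
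\begin{enumerate}
\item $\ell(E)=o(\sqrt E)$; or
\item $\ga$ is compactly supported and $\ell(E)=O(E)$.
\end{enumerate}
Then $\La$ is number rigid. Moreover, the configuration outside $A$ determines $\La(A)$ for
every Borel set $A$ that is bounded above.
\end{theorem}

We now recall the hypotheses of \cite[Theorem 2.23]{GGL} for {\bf Cases 1 \& 2}.
Let $L_t$ be the local time up to time $t$ of a Brownian motion $Z$ in $I$, reflected at the boundary.
The first hypothesis is that $\mf d>1$ satisfies
\begin{equation}\label{eq:d}
\limsup_{t\to0}t^{-\mf d}\sup_{x\in I}\mathbf E^x\big[\|L_t\|_\ga^{2\theta}\big]^{1/\theta}<\infty
\qquad\text{for all }\theta>0.
\end{equation}
As we check below, this forces $\mf d\le2$ unless the noise vanishes, in which case rigidity is trivial.
The second hypothesis is that, as $|x|\to\infty$,
\begin{equation}\label{eq:growth}
\begin{cases}
V(x)/|x|^{2/(2\mf d-1)}\to\infty&\text{if $\ga$ is compactly supported},\\
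V(x)/|x|^{2/(\mf d-1)}\to\infty&\text{if it is not}.
\end{cases}
\end{equation}

\begin{corollary}[{\cite[Theorem 2.23]{GGL}}, corrected]\label{cor:GGL}
In {\bf Case 3}, $\La$ is always number rigid. In {\bf Cases 1 \& 2}, conditions \eqref{eq:d}
and \eqref{eq:growth} imply that $\La$ is number rigid, unless $\ga$ is compactly supported and
$\mf d\in(3/2,2]$.
\end{corollary}

Theorem \ref{thm:main} often gives more. For fractional noise with Hurst index $H$, for example,
it lowers the growth exponent $2/H$ of \cite{GGL} to $2$.

\subsection{Questions of Optimality}

In condition (1), $o(\sqrt E)$ cannot be relaxed to $O(\sqrt E)$. As observed in \cite[Section 2.6]{GGL},
a harmonic oscillator plus a Gaussian constant has a spectrum that is not rigid. The next result shows
that the exponent in condition (2) is also optimal.

\begin{theorem}\label{thm:counter}
Let $I=\R$ and $\mf a\in(2/3,1)$, and set
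\[V(x):=\tfrac12x^2(1+x^2)^{\mf a/2-1},\qquad\ga(x):=\tfrac1{4\e}\sinh\big((1-|x|)_+\big).\]
Then the spectrum of $\hat{\mc H}_\R$ is not number rigid.
\end{theorem}

This $\ga$ is bounded and compactly supported. Since $\|f\|_\ga^2\le\|\ga\|_\infty\|f\|_1^2$ and
$\|L_t\|_1=t$, it satisfies Assumption \ref{ass:noise}, and also \eqref{eq:d} for every $\mf d\le2$.
Given $\mf d\in(3/2,2]$, any $\mf a\in(2/(2\mf d-1),1)$ gives \eqref{eq:growth}.
Hence the exception in Corollary \ref{cor:GGL} is needed for each such $\mf d$.

\begin{remark}
The faulty step in \cite{GGL} is Lemma 4.7. For $\ga$ supported in $[-K,K]$, its proof bounds the
probability that bridges based at $x$ and $y$ have ranges within distance $K$ of each other by
$C\e^{-(|x-y|-K)^2/2ct}$. At $x=y$ this probability is one, while the bound tends to zero with $t$.
The valid bound has $(|x-y|-K)_+$ in the exponent, and its integral in $x-y$ has order $1$
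instead of $\sqrt t$. White noise, for which one can take $K=0$, is unaffected.
\end{remark}

\section{Density of the Spectral Projection}\label{sec:density}

The only spectral estimate that we need concerns the function
\[\rho^\om_E(x):=\sum_{k:\,\La^\om_k<E}\Psi^\om_k(x)^2.\]
It rests on the Sobolev inequality
\begin{equation}\label{eq:sobolev}
\sup_Jf^2\le\frac1{|J|}\int_Jf^2+2\int_J|ff'|,\qquad J\in\mc J,
\end{equation}
which follows by averaging $f(x)^2=f(y)^2+\int_y^x2ff'$ over $y\in J$.

\begin{proposition}\label{prop:density}
If $[\om]\le R$ and $E\ge M_R$, then
\[\|\rho_E^\om\|_\infty\le C\sqrt E\qquad\text{and}\qquad\|\rho_E^\om\|_1\le C\sqrt E\,\ell(16E).\]
\end{proposition}

\begin{proof}
Write $\rho=\rho^\om_E$, and let $f$ lie in the span of the $\Psi_k$ with $\La_k<E$.
Then $Q_\om(f)\le E\|f\|_2^2$, so \eqref{eq:form} gives
\begin{equation}\label{eq:energy}
\|f'\|_2^2+\int_IVf^2\le8E\|f\|_2^2.
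\end{equation}
By \eqref{eq:sobolev} and Cauchy-Schwarz, $f(x)^2\le C\sqrt E\,\|f\|_2^2$ for all $x\in I$.
For fixed $x$, the function $f=\sum_{\La_k<E}\Psi_k(x)\Psi_k$ has $f(x)=\|f\|_2^2=\rho(x)$.
This proves the first bound.

Summing \eqref{eq:energy} over these eigenfunctions gives $\int V\rho\le8E\int\rho$.
Hence $\{V>16E\}$ carries at most half of the mass of $\rho$, and
$\|\rho\|_1\le2\|\rho\|_\infty\,\ell(16E)$.
\end{proof}

\section{Asymptotic Fluctuation Estimates}\label{sec:fluct}

For deterministic $g\in\mc G$, let $\sigma(g):=\mathbf E[\xi_\Xi(g)^2]^{1/2}$.
We state two lemmas about the noise, deduce the main results, and then prove the lemmas.

\begin{lemma}\label{lem:conc}
Let $F_n(\om)\in\R$ and $g_n^\om\in\mc G$ be measurable in $\om\in\Omega$, and suppose that
\begin{equation}\label{eq:subgrad}
F_n(\tilde\om)\ge F_n(\om)-\xi_{\tilde\om-\om}(g_n^\om)\qquad\text{for all }\om,\tilde\om\in\Omega.
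\end{equation}
If $\sup_{[\om]\le R}\sigma(g_n^\om)\to0$ for every $R$, then there are constants $c_n$
such that $F_n(\Xi)-c_n\to0$ almost surely along a deterministic subsequence.
\end{lemma}

\begin{lemma}\label{lem:norm}
For $g\in\mc G$ we have $\sigma(g)\le C(\|g\|_1+\|g\|_2)$. If $\ga$ is compactly supported,
then $\sigma(g)\le C\|g\|_2$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}

By Ky Fan's form of the variational principle,
$\sum_{i\le n}Q_\om(f_i)\ge\sum_{i\le n}\La_i^\om$ for orthonormal $f_1,\dots,f_n\in D$. Therefore
\[F_E(\om):=\sum_k\Big(1-\frac{\La_k^\om}E\Big)_+=\max_{(f_i)}\sum_i\Big(1-\frac{Q_\om(f_i)}E\Big),\]
where the maximum is over finite orthonormal families in $D$. It is attained by the
$\Psi_k^\om$ with $\La_k^\om<E$. Using these as a trial family for $\tilde\om$ shows that
$F_E$ satisfies \eqref{eq:subgrad} with $g_E^\om:=\rho_E^\om/E$.
For $[\om]\le R$ and $E\ge M_R$, Proposition \ref{prop:density} gives
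\begin{equation}\label{eq:g}
\|g_E^\om\|_\infty\le\frac C{\sqrt E},\qquad
\|g_E^\om\|_1\le\frac{C\ell(16E)}{\sqrt E},\qquad
\|g_E^\om\|_2^2\le\frac{C\ell(16E)}E.
\end{equation}

Under condition (1), all three bounds tend to zero. By Lemma \ref{lem:norm}, we may apply
Lemma \ref{lem:conc} to the linear statistics of $\varphi_n(\la):=(1-\la/n)_+$.

Under condition (2), only the $L^2$ norm matters, and the same $\varphi_n$ work if $\ell(E)=o(E)$.
To allow $\ell(E)=O(E)$, take $\varphi_n(\la):=\frac1n\sum_{j=n+1}^{2n}(1-\la/4^j)_+$, and note that
\eqref{eq:subgrad} is preserved by averaging. For $i\le j$ and $4^i\ge M_R$, \eqref{eq:g} gives
$\langle g^\om_{4^i},g^\om_{4^j}\rangle\le\|g^\om_{4^i}\|_1\|g^\om_{4^j}\|_\infty\le C2^{i-j}$. Thus
\[\sup_{[\om]\le R}\Big\|\frac1n\sum_{j=n+1}^{2n}g_{4^j}^\om\Big\|_2^2\le\frac Cn\]
for large $n$, and Lemma \ref{lem:conc} applies again.

In both cases $\varphi_n\to1$ pointwise, and $\La(\varphi_n)-c_n\to0$ almost surely along a subsequence.
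A Borel set $A$ that is bounded above contains finitely many eigenvalues, so along that subsequence
\[\La(A)=\lim_n\La(\varphi_n\mathbf 1_A)=\lim_n\big(c_n-\La(\varphi_n\mathbf 1_{\R\setminus A})\big)
\qquad\text{almost surely}.\]
The last expression depends only on the configuration outside $A$.\qed

\subsection{Proof of Corollary \ref{cor:GGL}}

In {\bf Case 3}, $\ell\le b$ and condition (1) holds. In {\bf Cases 1 \& 2} we may assume $\ga\ne0$.
Fix $x\in I$ and choose $g\in C_c^\infty(\R)$ with $(\ga*g)(x)=1$. For $Z$ started at $x$, almost surely,
\[\|g\|_\ga\|L_t\|_\ga\ge\langle L_t,g\rangle_\ga=\int_0^t(\ga*g)(Z(s))\dd s=t(1+o(1))\qquad\text{as }t\to0.\]
Fatou's lemma and \eqref{eq:d} with $\theta=1$ now give $\mf d\le2$.
If $\ga$ is not compactly supported, \eqref{eq:growth} therefore implies $V(x)/x^2\to\infty$, and
condition (1) holds. If $\ga$ is compactly supported and $\mf d\le3/2$, it implies
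$V(x)/|x|\to\infty$, and condition (2) holds.\qed

\subsection{Gaussian Rotation: Proof of Lemma \ref{lem:conc}}

Let $\bar\Xi$ be an independent copy of $\Xi$. For each $\theta$, the processes
\[\Xi_\theta:=\Xi\cos\theta+\bar\Xi\sin\theta,\qquad\dot\Xi_\theta:=-\Xi\sin\theta+\bar\Xi\cos\theta\]
are again independent copies of $\Xi$.
By \eqref{eq:subgrad}, $F_n$ is a maximum of affine functions. It is thus convex, and so locally Lipschitz
on the span of $\Xi$ and $\bar\Xi$. Hence $\theta\mapsto F_n(\Xi_\theta)$ is Lipschitz.
At each $\theta$, \eqref{eq:subgrad} provides a smooth function that touches it from below.
Its derivative, where it exists, must therefore be $-\xi_{\dot\Xi_\theta}(g_n^{\Xi_\theta})$.

If $[\Xi]+[\bar\Xi]\le R$, then $[\Xi_\theta]\le R$ for all $\theta$.
Integrating the derivative and conditioning on $\Xi_\theta$, we get
\begin{align*}
\mathbf E\Big[|F_n(\Xi)-F_n(\bar\Xi)|\,\mathbf 1_{\{[\Xi]+[\bar\Xi]\le R\}}\Big]
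&\le\int_0^{\pi/2}\mathbf E\Big[\big|\xi_{\dot\Xi_\theta}(g_n^{\Xi_\theta})\big|\,\mathbf 1_{\{[\Xi_\theta]\le R\}}\Big]\dd\theta\\
&\le\frac\pi2\sup_{[\om]\le R}\sigma(g_n^\om)\longrightarrow0.
\end{align*}
As $R$ is arbitrary, $F_n(\Xi)-F_n(\bar\Xi)\to0$ in probability, hence almost surely along a subsequence.
By Fubini's theorem, this convergence still holds with $\bar\Xi$ replaced by some fixed path $\bar\om$.
Take $c_n:=F_n(\bar\om)$.\qed

\subsection{Seminorm Bounds: Proof of Lemma \ref{lem:norm}}

First let $g$ be smooth and compactly supported in $\bar I$, so that $\sigma(g)=\|g\|_\ga$.
The first bound follows from Assumption \ref{ass:noise}, since $\|g\|_q\le\|g\|_1+\|g\|_2$ for $q\in[1,2]$.
The same assumption gives $\|g_j\|_\ga\le C\|g_j\|_2$ for the pieces $g_j:=g\mathbf 1_{[j,j+1)}$.
If $\ga$ is supported in $[-K,K]$, then
\[\|g\|_\ga^2=\sum_{|i-j|\le K+1}\langle g_i,g_j\rangle_\ga\le C\sum_j\|g_j\|_2^2=C\|g\|_2^2.\]
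Any $f\in H^1_V$ is a limit in $H^1_V$ of smooth $f_n$ with compact support in $\bar I$.
Then $f_n^2\to f^2$ in $L^1\cap L^2$, and $\xi_\Xi(f_n^2)\to\xi_\Xi(f^2)$ almost surely by \eqref{eq:form}.
Fatou's lemma extends both bounds to $\mc G$.\qed

\section{Sublinear Potential Counterexample}\label{sec:counter}

We now prove Theorem \ref{thm:counter}. The plan is to construct two random perturbations of $V$,
each with a law absolutely continuous with respect to that of the noise, whose spectra differ by exactly
one point. Write $\partial:=\mathrm d/\mathrm dx$ and
\[m(x):=(1+x^2)^{\mf a/4},\qquad\ka(x):=\frac{x\,m(x)}{\sqrt{1+x^2}},\qquad\Theta(x):=2\int_0^x\ka.\]
Then $2\hat{\mc H}_\R=-\partial^2+\ka^2+\eta$ with $\eta:=2\xi$, and $\ka'>0$.
The conditions $\mf a<1$ and $\mf a>2/3$ give, respectively,
\begin{equation}\label{eq:integrable}
\ka'\in H^1(\R)\qquad\text{and}\qquad\int_\R m^{-3}<\infty.
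\end{equation}

\subsection{Step 1. The Gaussian Measure}

Let $Sv(x):=\int_{x-1}^x\e^{y-x}v(y)\dd y$ and $\tau v(x):=v(x-1)$.
Applying $S$ to standard white noise gives a continuous stationary process with covariance $4\ga$,
which we take as $\eta$. Since $(1+\partial)S=1-\e^{-1}\tau$, the map $S:L^2\to H^1$ is an isomorphism, with
\[S^{-1}=(1-\e^{-1}\tau)^{-1}(1+\partial).\]
Let $\XX$ be the separable Banach space of continuous $f$ with $f/m\to0$ at infinity, normed by
$\|f/m\|_\infty$. As in Appendix \ref{app}, $\eta(x)=O(\sqrt{\log|x|})$ almost surely, so the law
$\mu$ of $\eta$ is a Gaussian measure on $\XX$. Its Cameron-Martin space is $\HH:=H^1(\R)$, with the
equivalent norm $\|h\|_\HH:=\|S^{-1}h\|_2$. This space is dense in $\XX$.

We use two classical theorems on such measures; see \cite[Chapter 6]{Bog}.

\smallskip
\noindent{\bf Feldman-H\'ajek.} Let $U$ be a bounded operator on $\XX$ that restricts to a bounded
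operator on $\HH$. If, on $\HH$, $UU^*$ is invertible and $UU^*-1$ is Hilbert-Schmidt, then
$U_*\mu$ is equivalent to $\mu$.

\smallskip
\noindent{\bf Ramer-Kusuoka} (\cite{Kus,Ram}; see also \cite[Chapter 3]{UZ}){\bf .}
Let $G:\XX\to\HH$ be measurable. Suppose that, for $\mu$-almost every $f$, the map $h\mapsto G(f+h)$
is Fr\'echet differentiable on $\HH$, with a Hilbert-Schmidt derivative $\nabla G(f+h)$ that is continuous
in $h$ for the Hilbert-Schmidt norm. Then $f\mapsto f+G(f)$ sends the restriction of $\mu$ to
$\{f:1+\nabla G(f)\text{ is invertible}\}$ to a measure that is absolutely continuous with respect to $\mu$.

\subsection{Step 2. Removing the Ground State}

For $f\in\XX$, define
\[\la_f:=\frac{\int f\e^{-\Theta}}{\int\e^{-\Theta}},\qquad
u_f(x):=\e^{\Theta(x)}\int_x^\infty(f-\la_f)\e^{-\Theta}=-\e^{\Theta(x)}\int_{-\infty}^x(f-\la_f)\e^{-\Theta}.\]
This is the unique pair, with $u_f$ of at most polynomial growth, that solves
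\begin{equation}\label{eq:ode}
2\ka u_f-u_f'+\la_f=f.
\end{equation}
Since $2\ka\ge m$ on $[1,\infty)$, we have $\e^{\Theta(x)-\Theta(y)}\le C\e^{-m(x)|y-x|}$ for
$0\le x\le y$, and by symmetry for $y\le x\le0$. So a solution of $2\ka z-z'=r$ of at most polynomial
growth satisfies
\begin{equation}\label{eq:kernel}
|z(x)|\le C\int_\R\e^{-m(x)|y-x|}|r(y)|\dd y.
\end{equation}
With $m(y)\le m(x)+|y-x|$, this gives $|u_f|\le C\|f\|_\XX$, and then $|u_f'|\le Cm\|f\|_\XX$ by
\eqref{eq:ode}. For $h\in\HH$ we have the better bounds
\begin{equation}\label{eq:pointwise}
|u_h|\le Cm^{-1}\|h\|_\HH,\qquad|u_h'|\le Cm^{-1/2}\|h\|_\HH.
\end{equation}
The first follows from \eqref{eq:kernel} and $\|h-\la_h\|_\infty\le C\|h\|_\HH$. For the second, apply
\eqref{eq:kernel} and Cauchy-Schwarz to $z=u_h'$, for which $r=h'-2\ka'u_h$ and $\|r\|_2\le C\|h\|_\HH$.

Now set $w:=\ka+u_f$ and
\[Uf:=f+2u_f',\qquad T_-f:=f+u_f^2-\ka',\qquad T_+f:=Uf+u_f^2+\ka'.\]
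By \eqref{eq:ode}, $\ka^2+T_\pm f=w^2\pm w'+\la_f$. These potentials are continuous and tend to infinity,
so their Schr\"odinger operators are essentially self-adjoint on $C_c^\infty$ and have discrete spectrum.
If $P$ is the closure of $\partial+w$ on $C_c^\infty$, it follows that
\[-\partial^2+\ka^2+T_-f=P^*P+\la_f,\qquad-\partial^2+\ka^2+T_+f=PP^*+\la_f.\]
The operators $P^*P$ and $PP^*$ have the same nonzero eigenvalues, with multiplicity \cite{Dei}.
As $u_f$ is bounded, $\exp(-\int_0^xw)$ is in $L^2$ and spans $\ker P$, while
$\exp(\int_0^xw)\notin L^2$ and $\ker P^*=0$. Writing $\La[f]$ for the eigenvalue counting measure
of $\frac12(-\partial^2+\ka^2+f)$, we conclude that
\begin{equation}\label{eq:darboux}
\La[T_-f]=\La[T_+f]+\delta_{\la_f/2}.
\end{equation}

\subsection{Step 3. Absolute Continuity}

\begin{lemma}\label{lem:linear}
The operator $U$ is bounded on $\XX$ and maps $\HH$ boundedly onto $\HH$.
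The measure $U_*\mu$ is equivalent to $\mu$.
\end{lemma}

\begin{proof}
Let $h\in C_c^\infty$ with $\la_h=0$. Such $h$ are dense in the hyperplane
$\HH_0:=\{h\in\HH:\la_h=0\}$, and they have $u:=u_h\in C_c^\infty$. For $z\in C_c^\infty$, integration by parts gives
\[\|2\ka z-z'\|_2^2=\|z'\|_2^2+\int(4\ka^2+2\ka')z^2\ge C^{-1}\|z\|_{H^1}^2.\]
Taking $z=u$ and $z=u'$ yields $\|u\|_{H^2}\le C\|h\|_\HH$. Hence $U:\HH_0\to\HH$ is bounded.
For the remaining direction, take a smooth $z$ equal to $-1/(2\ka)$ outside $[-1,1]$.
Then $h_1:=2\ka z-z'+1\in\HH$ has $\la_{h_1}=1$ and $Uh_1=h_1+2z'\in\HH$. So $U$ is bounded on $\HH$.
Since $|Uf|\le Cm\|f\|_\XX$ and $\HH$ is dense, $U$ is also a bounded operator on $\XX$.

With $h$ and $u$ as above, $v:=S^{-1}u$ is a Schwartz function with $\|v\|_{H^1}\le C\|h\|_\HH$.
The formula for $S^{-1}$ gives $S^{-1}(\ka u)=\ka v+Nv$, where
\[Nv:=(1-\e^{-1}\tau)^{-1}\big(\ka'Sv+\e^{-1}(\tau\ka-\ka)\,\tau v\big).\]
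Since $h=2\ka u-u'$ and $Uh=2\ka u+u'$, we obtain
\[\|Uh\|_\HH^2-\|h\|_\HH^2=8\langle\ka v+Nv,v'\rangle=-4\langle\ka'v,v\rangle+8\langle Nv,v'\rangle.\]
Multiplication by an $L^2$ function is Hilbert-Schmidt from $H^1$ to $L^2$, because point
evaluations on $H^1$ are uniformly bounded. By \eqref{eq:integrable}, both $\ka'$ and $\tau\ka-\ka$ are in $L^2$.
Thus $h\mapsto\ka'v$ and $h\mapsto Nv$ are Hilbert-Schmidt, and so is the compression of $U^*U-1$ to $\HH_0$.
As $\HH_0$ has codimension one, $U^*U-1$ is Hilbert-Schmidt. In particular, $U\HH$ is closed in $\HH$.

This range contains $(2\ka+\partial)C_c^\infty$. A distribution that annihilates the latter is a multiple
of $\e^{\Theta}$, and so lies in $H^{-1}$ only if it is zero. Hence $U\HH=\HH$, and $UU^*$ is invertible.
By polar decomposition, $UU^*$ is unitarily equivalent to the restriction of $U^*U$ to $(\ker U)^\perp$.
So $UU^*-1$ is Hilbert-Schmidt, and the Feldman-H\'ajek theorem applies.
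\end{proof}

\begin{lemma}\label{lem:nonlinear}
There is a Borel set $B\subset\XX$ with $\mu(B)>0$ such that $(T_\pm)_*(\mu|_B)\ll\mu$ for both signs.
\end{lemma}

\begin{proof}
Let $(e_n)$ be an orthonormal basis of $\HH$. By \eqref{eq:pointwise},
\begin{equation}\label{eq:variances}
\mathbf E[u_\eta(x)^2]=\sum_nu_{e_n}(x)^2\le\frac C{m(x)^2},\qquad
\mathbf E[u'_\eta(x)^2]=\sum_nu'_{e_n}(x)^2\le\frac C{m(x)}.
\end{equation}
Put $p(f)^2:=\int\big(m^{-1}u_f^2+m^{-2}(u_f')^2\big)$. The product rule and \eqref{eq:variances} give
\begin{equation}\label{eq:HS}
\sum_n\|u_fu_{e_n}\|_\HH^2\le Cp(f)^2.
\end{equation}
By \eqref{eq:integrable} and \eqref{eq:pointwise}, $p(h)\le C\|h\|_\HH$ on $\HH$.
Since $u_\eta(x)$ and $u_\eta'(x)$ are centered Gaussian variables, \eqref{eq:variances} also gives
\[\mathbf E\big[p(\eta)^2+\|u_\eta^2\|_{H^1}^2\big]\le C\int m^{-3}<\infty.\]
So $\XX_0:=\{f:p(f)<\infty,\ u_f^2\in\HH\}$ has full measure. Let $G(f):=u_f^2$ on $\XX_0$, and $G:=0$ elsewhere.
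The expansion $u_{f+h}^2=u_f^2+2u_fu_h+u_h^2$ and \eqref{eq:HS} show that $\XX_0+\HH=\XX_0$, and that
$G$ is differentiable along $\HH$ at each $f\in\XX_0$, with
\[\nabla G(f)h=2u_fu_h,\qquad\|\nabla G(f)\|_{\mathrm{HS}}\le Cp(f),\qquad
\|\nabla G(f+h)-\nabla G(f)\|_{\mathrm{HS}}\le C\|h\|_\HH.\]

Let $U^\dagger$ be a bounded right inverse of $U$ on $\HH$. For $f\in\XX_0$,
\[T_-f=f+\big(G(f)-\ka'\big),\qquad T_+f=U\big(f+U^\dagger(G(f)+\ka')\big).\]
As $\ka'\in\HH$, both $G-\ka'$ and $U^\dagger(G+\ka')$ satisfy the hypothesis of the Ramer-Kusuoka theorem.
For small $\eps>0$, their derivatives have norm less than one on $B:=\{f\in\XX_0:p(f)<\eps\}$.
That theorem and Lemma \ref{lem:linear} give the absolute continuity.
Finally $\mu(B)>0$, because $p(\eta)$ is the norm of a centered Gaussian vector in a separable Hilbert space,
and the law of such a vector charges every ball about the origin.
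\end{proof}

\subsection{Step 4. Conclusion of Proof}

Choose a bounded interval $A$ such that $B':=\{f\in B:\la_f/2\in A\}$ has positive measure.
If the spectrum were number rigid, there would be a measurable function $\Phi$ and a $\mu$-null set $\mc N$ with
\[\La[f](A)=\Phi\big(\La[f]|_{\R\setminus A}\big)\qquad\text{for all }f\in\XX\setminus\mc N.\]
By Lemma \ref{lem:nonlinear}, some $f\in B'$ has both $T_-f$ and $T_+f$ outside $\mc N$.
By \eqref{eq:darboux}, the two corresponding spectra agree outside $A$, while their numbers of points in $A$
differ by one. This contradiction proves Theorem \ref{thm:counter}.\qed

\appendix

\section{Quadratic Form Bounds}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:form}]
The variables $\osc_J\Xi$ have a common law, which has a Gaussian tail by Fernique's theorem.
The Borel-Cantelli lemma gives $[\Xi]<\infty$ almost surely.

Let $[\om]\le R$ and $J=(c,d)\in\mc J$. Integration by parts and \eqref{eq:sobolev} give
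\begin{align*}
\Big|\int_Jf^2\dd\om\Big|&=\Big|f(d)^2\big(\om(d)-\om(c)\big)-\int_J2ff'\big(\om-\om(c)\big)\Big|\\
&\le\osc_J\om\,\Big(\frac1{|J|}\int_Jf^2+4\int_J|ff'|\Big)
\le\frac18\int_J(f')^2+C\big(1+(\osc_J\om)^2\big)\int_Jf^2.
\end{align*}
For $x\in J$, the last coefficient is at most $C(1+R^2\log(2+|x|))$. By Assumption \ref{ass:V}, this is
at most $\frac14V(x)$ plus a constant that depends on $R$. By \eqref{eq:sobolev} again, the Robin terms
are bounded by $\frac18\|f'\|_2^2+C\|f\|_2^2$. Summing over $J$ proves the absolute convergence and \eqref{eq:form}.
\end{proof}

\end{document}
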